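\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=1.0in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\inv}{inv}

\title[A short proof of finer Tate duality]{A short proof of the finer Tate duality theorem for local Galois symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

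\begin{abstract}
Let $A$ and $B$ be abelian varieties with good reduction over a $p$-adic field $K$, and let $B^\star$ be the dual of $B$. For $p>3$, Gazaki proved that a Galois homomorphism $A[m]\to B^\star[m]$ annihilates the image of the Galois symbol $K(K;A,B)/m\to H^2(K,A[m]\otimes B[m])$ exactly when it extends to the $m$-torsion of the N\'eron models. Her proof passes through zero cycles, Brauer groups and integral $p$-adic Hodge theory. We deduce the theorem, for every prime $p$, from Tate's theorem for $H^1$ and basic properties of N\'eron models. The main point is that tangent vectors to the special fiber are reductions of points over a ramified quadratic extension. As an application, the image of the Galois symbol is generated by the symbols of $K$-rational points.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a short proof of a duality theorem of E.~Gazaki \cite{Gaz18}, and to remove its restriction on the residue characteristic. Her theorem is an analogue for $H^2$ of a theorem of Tate, which we recall first.

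\subsection{Tate's theorem for $H^1$}
Let $L$ be a finite extension of $\Q_p$, let $B$ be an abelian variety over $L$ with dual $B^\star$, and let $m\geq1$. We write $\delta:B(L)\to H^1(L,B[m])$ for the Kummer map, and use the same letter for every abelian variety. The Weil pairing $e_m:B^\star[m]\otimes B[m]\to\mu_m$ and the invariant $\inv_L:H^2(L,\mu_m)\simeq\Z/m$ give a pairing
\[H^1(L,B^\star[m])\times H^1(L,B[m])\to\Z/m,\qquad (\xi,\eta)_L=\inv_L\big((e_m)_*(\xi\cup\eta)\big).\]

\begin{thm}[Tate {\cite{Tate}}; see also {\cite[Ch.~I, \S3]{Milne}}]\label{tate}
A class $\xi\in H^1(L,B^\star[m])$ satisfies $(\xi,\delta b)_L=0$ for all $b\in B(L)$ if and only if $\xi\in\delta(B^\star(L))$.
\end{thm}

\subsection{Set up and statement of the main theorem}
Fix a finite extension $K$ of $\Q_p$, with absolute Galois group $G_K$, and abelian varieties $A,B$ over $K$. The Somekawa group $K(K;A,B)$ of \cite{Som} is generated by symbols $\{a,b\}_{L/K}$, where $L/K$ is finite, $a\in A(L)$ and $b\in B(L)$. Its relations will play no role. The Galois symbol is the homomorphism
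\[s_m:K(K;A,B)/m\to H^2(K,A[m]\otimes B[m]),\qquad \{a,b\}_{L/K}\mapsto\Cor_{L/K}(\delta a\cup\delta b).\]
By local duality, the formula $\langle z,f\rangle=\inv_K\big((e_m\circ(f\otimes1))_*z\big)$ defines a perfect pairing of finite groups
\[(\star)\qquad H^2(K,A[m]\otimes B[m])\times\Hom_{G_K}(A[m],B^\star[m])\to\Z/m.\]
The image of $s_m$ is therefore determined by its orthogonal complement.

\begin{thm}[Finer Tate duality for $H^2$]\label{main}
Let $p$ be any prime, $K$ a finite extension of $\Q_p$ and $m\geq1$. Assume that $A$ and $B$ have good reduction, and write $\cA$, $\cB^\star$ for the N\'eron models of $A$, $B^\star$. A $G_K$-homomorphism $f:A[m]\to B^\star[m]$ is orthogonal to $\img(s_m)$ under $(\star)$ if and only if it extends to a homomorphism $\tilde f:\cA[m]\to\cB^\star[m]$ of finite flat group schemes over $\cO_K$.
\end{thm}

This is \cite[Theorem 1.1]{Gaz18} when $p>3$. That paper also treats $m$ prime to $p$ for all $p$, and predicts that the theorem holds in general.

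\subsection{Earlier work}

\subsubsection{Local Galois symbols}
The image of $s_m$ was first computed in special cases, mostly for elliptic curves, by Raskind and Spiess \cite{RS}, Murre and Ramakrishnan \cite{MR}, and Hiranouchi and Hirayama \cite{HH}. Gazaki attributes the idea of the general statement to Kato, and hers is the only earlier proof of it that we know. She relates $s_m$ to zero cycles on $A\times B$ and applies the theorem of Saito and Sato \cite{SS} on the Brauer--Manin pairing. This gives a flat cohomology class, which she turns into a map of group schemes by way of syntomic cohomology, the crystalline cohomology of Faltings \cite{Fal} and Breuil modules \cite{Bre}. The crystalline step is the source of the hypothesis $p>3$. The sequel \cite{Gaz19} treats semi-abelian varieties by reduction to this theorem. More recently, \v{C}oupek, Gazaki and Marmora \cite{CGM} studied the cup product on $A(K)\otimes B(K)$ by means of strongly divisible modules.

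\subsubsection{Sources of the method}
The easy half of Theorem \ref{main}, that a homomorphism which extends is orthogonal to the symbols, is \cite[Proposition 2.5]{Gaz18}, and our proof of it is a variant of the one given there. For elliptic curves, Hiranouchi \cite[Lemma 3.2 and Proposition 4.2]{Hir} uses Theorem \ref{tate} to turn relations among symbols into conditions on Kummer images, as we do in Lemma \ref{dual}. Gluing two abelian varieties along finite subgroups is a classical construction. It underlies the notion of visibility of Cremona and Mazur \cite{CM}, and Serre's example showing that N\'eron models do not preserve exact sequences \cite[\S7.5]{BLR}. The principle that integral points detect infinitesimal data appears in the work of Mazur and Roberts \cite{MaRo}, of Liu, Lorenzini and Raynaud \cite[\S2]{LLR}, and of Bright and Newton \cite{BN}. We need only a very simple instance of it, Proposition \ref{tangent}, which we prove directly.

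\subsection{Advantages of the approach and an application}
Besides Theorem \ref{tate} and local duality, we use only textbook facts about abelian schemes, listed in \S\ref{facts}. There are no zero cycles and no $p$-adic Hodge theory, and all $p$ and $m$ are treated at once. A small variation of the argument shows that the extensions $L/K$ contribute nothing new to the image of $s_m$.

\begin{cor}\label{rational}
If $A$ and $B$ have good reduction, then $\img(s_m)$ is generated by the classes $\delta a\cup\delta b$ with $a\in A(K)$ and $b\in B(K)$.
\end{cor}

\subsection{Outline of the proof}
A homomorphism $f$ defines an extension of abelian varieties $0\to B^\star\to X\to A\to0$. In sections 2 and 3 we prove the easy half of the theorem, and show that $f$ is orthogonal to $\img(s_m)$ exactly when $X(L)\to A(L)$ is surjective for all $L$. In section 4 we take for $L$ a ramified quadratic extension. Surjectivity on $L$-points then gives surjectivity on tangent vectors of the special fibers, so the map of N\'eron models $\cX\to\cA$ is smooth. The N\'eron mapping property applies to its kernel and produces $\tilde f$. Section 5 contains the proof of Corollary \ref{rational}.

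\subsection{Notation}
We write $\cO_K$ for the ring of integers of $K$, $\pi$ for a uniformizer and $k$ for the residue field. From now on $L$ denotes a finite extension of $K$, and $A,B$ have good reduction. N\'eron models are denoted by script letters, special fibers by a subscript $k$, and fppf cohomology by $H^i_{fl}$. We identify finite commutative group schemes over $K$ with finite $G_K$-modules. Throughout, $f:A[m]\to B^\star[m]$ is a $G_K$-homomorphism.

\section{The Galois symbol and Tate duality}
In this section we restate orthogonality to the symbols as the vanishing of a map, and we prove the easy half of Theorem \ref{main}.

\subsection{Facts on good reduction}\label{facts}
Let $Y$ be an abelian variety over $K$ with good reduction. Its N\'eron model $\cY$ is an abelian scheme \cite[\S1.2, Proposition 8]{BLR}, on which multiplication by $m$ is finite and faithfully flat. We will use the following standard facts.
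\begin{enumerate}
\item[(F1)] Every abelian variety isogenous to $Y$ over $K$ has good reduction \cite[\S1, Corollary 2]{ST}.
\item[(F2)] If $\cN$ is a smooth group scheme over $\cO_K$, then every homomorphism $\cN_K\to Y$ extends uniquely to a homomorphism $\cN\to\cY$. This is the N\'eron mapping property.
\item[(F3)] We have $\cY(\cO_L)=Y(L)$ by properness. For every proper ideal $I\subset\cO_L$, the map $\cY(\cO_L)\to\cY(\cO_L/I)$ is surjective, by smoothness and Hensel's lemma.
\item[(F4)] We have $H^1_{fl}(\cO_L,\cY)=0$. Indeed, since $\cY$ is smooth, this group can be computed over the finite residue field of $L$ \cite[Th\'eor\`eme 11.7]{Gro}, where it vanishes by Lang's theorem \cite{Lang}.
\end{enumerate}

\subsection{Orthogonality to the symbols}
For each $L$, let $\partial_L$ be the composition
\[\partial_L:A(L)\xrightarrow{\ \delta\ }H^1(L,A[m])\xrightarrow{\ f_*\ }H^1(L,B^\star[m])\longrightarrow H^1(L,B^\star).\]

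\begin{lem}\label{dual}
Fix $L$. Then $\langle s_m\{a,b\}_{L/K},f\rangle=0$ for all $a\in A(L)$ and $b\in B(L)$ if and only if $\partial_L=0$.
\end{lem}
\begin{proof}
Corestriction commutes with maps of $G_K$-modules, and $\inv_K\circ\Cor_{L/K}=\inv_L$ by local class field theory. Hence
\[\langle s_m\{a,b\}_{L/K},f\rangle=(f_*\delta a,\delta b)_L.\]
By Theorem \ref{tate}, this vanishes for all $b$ if and only if $f_*\delta a$ lies in $\delta(B^\star(L))$. By the Kummer sequence, $\delta(B^\star(L))$ is the kernel of $H^1(L,B^\star[m])\to H^1(L,B^\star)$.
\end{proof}

\begin{prop}\label{easy}
If $f$ extends to $\tilde f:\cA[m]\to\cB^\star[m]$, then $f$ is orthogonal to $\img(s_m)$.
\end{prop}
\begin{proof}
The Kummer sequence of $\cA$ is exact in the fppf topology, so $\partial_L$ factors as
\[A(L)=\cA(\cO_L)\longrightarrow H^1_{fl}(\cO_L,\cA[m])\xrightarrow{\ \tilde f_*\ }H^1_{fl}(\cO_L,\cB^\star)\longrightarrow H^1(L,B^\star).\]
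Thus $\partial_L=0$ for every $L$ by (F4), and Lemma \ref{dual} applies.
\end{proof}

\section{The extension attached to a homomorphism}
In this section we realize $\partial_L$ as a connecting homomorphism. Consider the abelian variety
\[X=(A\times B^\star)\big/\{(t,-f(t)):t\in A[m]\}.\]
It is defined over $K$ because $f$ is $G_K$-equivariant. Write $[a,c]$ for the class of $(a,c)$, and define homomorphisms $j:A\to X$, $i:B^\star\to X$ and $q:X\to A$ by
\[j(a)=[a,0],\qquad i(c)=[0,c],\qquad q([a,c])=ma.\]
The map $i$ is injective and $q$ is surjective. For $t\in A[m]$ we have $[t,c]=[0,c+f(t)]$, so $\ker q=i(B^\star)$ and $j(t)=i(f(t))$. In characteristic zero exactness can be checked on $\overline K$-points, so we obtain a commutative diagram of group schemes over $K$ with exact rows,
\begin{equation}\label{push}
\begin{tikzcd}
0\ar{r}&A[m]\ar{r}\ar{d}{f}&A\ar{r}{m}\ar{d}{j}&A\ar{r}\ar[equal]{d}&0\\
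0\ar{r}&B^\star\ar{r}{i}&X\ar{r}{q}&A\ar{r}&0.
\end{tikzcd}
\end{equation}

\begin{lem}\label{onto}
We have $\partial_L=0$ if and only if $q:X(L)\to A(L)$ is surjective.
\end{lem}
\begin{proof}
The connecting map of the top row of \eqref{push} is $\delta$, so that of the bottom row is $\partial_L$. Therefore $X(L)\xrightarrow{q}A(L)\xrightarrow{\partial_L}H^1(L,B^\star)$ is exact.
\end{proof}

The variety $X$ is isogenous to $A\times B$, so it has good reduction by (F1). By (F2), the maps $j,i,q$ extend to homomorphisms
\[j:\cA\to\cX,\qquad i:\cB^\star\to\cX,\qquad q:\cX\to\cA,\]
which still satisfy $qj=m$ and $qi=0$. The bottom row of \eqref{push} need not remain exact over $\cO_K$, and $q$ need not be smooth.

\section{Proof of the main theorem}
Let $k[\varepsilon]$ be the ring of dual numbers, viewed as an $\cO_K$-algebra through $k$. For an abelian scheme $\cY$ over $\cO_K$, the tangent space of $\cY_k$ at the origin is $\Lie\cY_k=\ker(\cY(k[\varepsilon])\to\cY(k))$. We study the $k$-linear map
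\[dq:\Lie\cX_k\to\Lie\cA_k\]
induced by $q$.

\subsection{From points to tangent vectors}

\begin{prop}\label{tangent}
Let $L=K(\sqrt\pi)$. If $q:X(L)\to A(L)$ is surjective, then $dq$ is surjective.
\end{prop}
\begin{proof}
The polynomial $T^2-\pi$ is Eisenstein, so $\cO_L=\cO_K[T]/(T^2-\pi)$. Hence, as $\cO_K$-algebras,
\[\cO_L/\pi\cO_L=k[\varepsilon].\]
Let $v\in\Lie\cA_k\subset\cA(k[\varepsilon])$. By (F3), $v$ is the reduction of a point $a\in\cA(\cO_L)=A(L)$. By hypothesis $a=q(x)$ for some $x\in X(L)=\cX(\cO_L)$. The reduction $w\in\cX(k[\varepsilon])$ of $x$ satisfies $q(w)=v$.

Let $w_0\in\cX(k)$ be the point obtained from $w$ by setting $\varepsilon=0$, and view it in $\cX(k[\varepsilon])$ through $k\subset k[\varepsilon]$. Since $v$ is based at the origin, $q(w_0)=0$. Thus $w-w_0$ lies in $\Lie\cX_k$ and maps to $v$.
\end{proof}

\subsection{From tangent vectors to group schemes}

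\begin{prop}\label{extend}
If $dq$ is surjective, then $f$ extends to a homomorphism $\cA[m]\to\cB^\star[m]$.
\end{prop}
\begin{proof}
By translation, the differential of $\cX_k\to\cA_k$ is surjective at every $\overline k$-point. As $\cX$ and $\cA$ are smooth over $\cO_K$, the Jacobian criterion \cite[\S2.2, Proposition 8]{BLR} shows that $q:\cX\to\cA$ is smooth at every closed point of $\cX_k$. By properness these are all the closed points of $\cX$. The smooth locus is open, so $q$ is smooth.

It follows that $\cN=\ker(q:\cX\to\cA)$ is a smooth group scheme over $\cO_K$. Its generic fiber is $i(B^\star)$, so by (F2) the isomorphism $i^{-1}:\cN_K\to B^\star$ extends to a homomorphism $r:\cN\to\cB^\star$. Since $qj=m$, the map $j$ sends $\cA[m]$ into $\cN$. The composition
\[\tilde f:\cA[m]\xrightarrow{\ j\ }\cN\xrightarrow{\ r\ }\cB^\star\]
is killed by $m$, so it lands in $\cB^\star[m]$. Its generic fiber is $f$, by the left square of \eqref{push}.
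\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
One implication is Proposition \ref{easy}. For the other, suppose that $f$ is orthogonal to $\img(s_m)$, and let $L=K(\sqrt\pi)$. By Lemmas \ref{dual} and \ref{onto}, the map $X(L)\to A(L)$ is surjective. Then $dq$ is surjective by Proposition \ref{tangent}, and $f$ extends by Proposition \ref{extend}.
\end{proof}

\section{An application: symbols of rational points}
To work with $K$-points only, we replace $k[\varepsilon]$ by $\cO_K/\pi^2$. This ring does not contain $k$ when $K/\Q_p$ is unramified, so we need a substitute for the translation by $w_0$ in Proposition \ref{tangent}. The next lemma provides it.

\begin{lem}\label{special}
The sequence $\cB^\star(\overline k)\xrightarrow{i}\cX(\overline k)\xrightarrow{q}\cA(\overline k)$ is exact.
\end{lem}
\begin{proof}
We know that $qi=0$. Let $y\in\cX(\overline k)$ satisfy $q(y)=0$. By (F3), $y$ is the reduction of a point $[a,c]\in X(\overline K)$. Denoting reduction by a bar, we get $y=j(\bar a)+i(\bar c)$ and $m\bar a=0$. Since $\cA[m]$ is finite and flat over $\cO_K$, we have $\bar a=\bar t$ for some $t\in A[m]$. So $y$ is the reduction of $j(t)+i(c)=i(f(t)+c)$.
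\end{proof}

\begin{proof}[Proof of Corollary \ref{rational}]
Let $f$ be orthogonal to $\delta a\cup\delta b$ for all $a\in A(K)$ and $b\in B(K)$. Since $(\star)$ is perfect, it is enough to show that $f$ is orthogonal to $\img(s_m)$. By Propositions \ref{extend} and \ref{easy}, this will follow if $dq$ is surjective. By Lemmas \ref{dual} and \ref{onto}, we know that $X(K)\to A(K)$ is surjective.

Put $R=\cO_K/\pi^2$ and $R'=\cO_{K^{ur}}/\pi^2$, where $K^{ur}$ is the maximal unramified extension of $K$. The ideals $\pi R\simeq k$ and $\pi R'\simeq\overline k$ have square zero. For an abelian scheme $\cY$ over $\cO_K$ this gives compatible identifications, functorial in $\cY$,
\[\ker(\cY(R)\to\cY(k))=\Lie\cY_k,\qquad\ker(\cY(R')\to\cY(\overline k))=\Lie\cY_k\otimes_k\overline k.\]

Let $v\in\Lie\cA_k\subset\cA(R)$. Lifting $v$ to $A(K)$, then to $X(K)$, and reducing modulo $\pi^2$, we find $w\in\cX(R)$ with $q(w)=v$. The image of $w$ in $\cX(\overline k)$ is killed by $q$. By Lemma \ref{special} and the smoothness of $\cB^\star$, there is $c\in\cB^\star(R')$ such that $w$ and $i(c)$ have the same image in $\cX(\overline k)$. Then $w-i(c)$ lies in $\Lie\cX_k\otimes_k\overline k$ and maps to $v\otimes1$. Hence $dq\otimes_k\overline k$ is surjective, and so is $dq$.
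\end{proof}

\end{document}
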